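\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hmargin=1.1in,vmargin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\HB}{HB}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
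\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Multigraded Hilbert schemes in any number of variables]{Smooth and
Irreducible Multigraded Hilbert Schemes in Any Number of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maclagan and Smith proved that all multigraded Hilbert schemes of $\ZZ[x,y]$
are smooth and irreducible. For any number of variables and any grading by an
abelian group, we prove that the ideals of projective dimension at most one
with a given Hilbert function form a smooth irreducible scheme, as does each
Betti stratum. We also classify the gradings for which all multigraded Hilbert
schemes are smooth, or all are irreducible.
\end{abstract}

\maketitle

\section{Introduction}

The multigraded Hilbert schemes of Haiman and Sturmfels \cite{HS} are the
moduli spaces of homogeneous ideals with a prescribed Hilbert function. They
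can be singular, reducible, and even disconnected \cite{San}. Maclagan and
Smith \cite[Theorem~1.1]{MS} proved that none of this happens in two
variables, whatever the grading. This paper extends their theorem to any
number of variables in two ways. We find a class of ideals for which it holds
under every grading, and we find all gradings under which it holds for every
ideal.

To state the results, let $S=\ZZ[\bm x]=\ZZ[x_1,\dotsc,x_N]$ be graded by an
abelian group $A$. For a ring $K$, a homogeneous ideal $I\subseteq K[\bm x]$
is admissible with Hilbert function $h\colon A\to\NN$ if each $(K[\bm x]/I)_a$
is locally free of rank $h(a)$. These ideals are the $K$-points of a
quasiprojective scheme $\Hilb_S^h$; see \cite[Theorem~1.1]{HS}. When $K$ is a
field, set $\beta_{i,a}(I):=\dim_K\Tor_i(I,K)_a$, where $K$ is regarded as the
residue field of the origin.

The \define{Hilbert--Burch locus} $\HB_S^h\subseteq\Hilb_S^h$ consists of the
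points whose ideals have projective dimension at most one. A nonzero ideal has
this property exactly when it has the form $fJ$, where $J$ is the unit ideal or
defines a Cohen--Macaulay scheme of pure codimension two. Fixing the numbers
$\beta_{i,a}$ divides $\HB_S^h$ into \define{Betti strata}.

\begin{theorem}\label{t:main}
For every $N$, every grading of $S$ and every $h$, the locus $\HB_S^h$ is open
in $\Hilb_S^h$. If it is nonempty, then it is irreducible and smooth over
$\ZZ$, and its nonempty geometric fibres are irreducible and unirational. The
same conclusions hold for each nonempty Betti stratum, which is locally closed
of codimension $\sum_{a\in A}\beta_{0,a}\beta_{1,a}$ in $\HB_S^h$.
\end{theorem}

\noindent
For $N=2$ we have $\HB_S^h=\Hilb_S^h$. Thus Theorem~\ref{t:main} contains the
theorem of Maclagan and Smith, which we do not use, and refines it to Betti
strata. The bound on projective dimension is sharp: Example~\ref{e:lci} shows
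that irreducibility fails already for local complete intersections of
codimension three. Our second theorem says exactly when the restriction on the
ideals can be dropped.

\begin{theorem}\label{t:class}
Let $L$ be the kernel of $\deg\colon\ZZ^N\to A$ and let $\kk$ be an
algebraically closed field. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Hilb_S^h\otimes\kk$ is smooth for every $h$;
\item[(b)] $\Hilb_S^h\otimes\kk$ is irreducible or empty for every $h$;
\item[(c)] $N\le2$, or $L=0$, or $L=\ZZ w$ for a vector $w\in\NN^N$ with at
most one zero entry.
\end{enumerate}
If \textup{(c)} holds and $N\ge3$, then every nonempty $\Hilb_S^h$ is an affine
space over $\ZZ$.
\end{theorem}

The proof of Theorem~\ref{t:main} uses no monomial ideals, so it also applies
to the invariant Hilbert schemes of Alexeev and Brion \cite{AB,Bri}. In that
setting, $h$ and $\beta_i$ record multiplicities of irreducible
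representations.

\begin{theorem}\label{t:reductive}
Let $G$ be a reductive group, not necessarily connected, acting linearly on
$\AA^N$ over an algebraically closed field of characteristic zero. In each
invariant Hilbert scheme of $\AA^N$, the ideals of projective dimension at
most one form an open subscheme. When nonempty, this subscheme and its Betti
strata are smooth, irreducible and unirational, and a stratum has codimension
$\sum_\sigma\beta_{0,\sigma}\beta_{1,\sigma}$.
\end{theorem}

Besides \cite{MS} and its predecessors \cite{Fog,Eva}, the closest earlier
result is Ellingsrud's theorem on arithmetically Cohen--Macaulay subschemes of
codimension two in projective space \cite{Ell}. Iarrobino \cite{Ia05} treated
the Betti strata for the standard grading in two variables, and Bayer, Chen and
Jiang \cite{BCJ} treated the analogous loci for ungraded ideals on surfaces. For
finite subgroups of $\mathrm{SL}_2$, connectedness of the invariant Hilbert
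scheme follows from that of quiver varieties \cite{CB}. Other smooth
irreducible Hilbert schemes arise from restrictions on the Hilbert function or
polynomial \cite{MT,RS,SS}; our theorems make no such restriction. The proofs
have four steps:
\begin{itemize}
\item[\textbf{(i)}] We obtain smoothness by lifting Hilbert--Burch matrices.
\item[\textbf{(ii)}] We deform an ideal, inside its Betti stratum, to an
intersection of standard parts, each of which moves in an irreducible family.
\item[\textbf{(iii)}] We recover the number of parts of each kind from the
Hilbert function.
\item[\textbf{(iv)}] For each grading excluded by Theorem~\ref{t:class}(c), we
use a circuit of $L$ to produce a reducible connected component.
\end{itemize}

The first step, in \S\ref{s:smooth}, is an equivariant form of the classical
lifting argument in \cite{Ell,Sch}. When $S_0=\ZZ$, Ellingsrud's argument for
irreducibility adapts as well, because the degrees of a Hilbert--Burch matrix
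then determine the Hilbert function. For other gradings this fails. Perturbing
the matrix brings in new components from infinity, and matrices of one shape
define ideals with different Hilbert functions. Nor can we degenerate to
monomial ideals as in \cite{MS}, since doing so may leave $\HB_S^h$. The second
and third steps, in \S\ref{s:split} and \S\ref{s:irred}, overcome this
difficulty by working over $\Spec(S_0)$.

The fourth step occupies \S\ref{s:class}. It reduces an arbitrary grading to one
of four situations. In these we adapt, respectively, an example of Haiman and
Sturmfels \cite[Example~1.4]{HS}, the use of incompatible Betti numbers in
\cite{RZ}, the reducibility of double nested Hilbert schemes of curves
\cite{Mon}, and the dimension counts in \cite{Ia72,RT}.

We leave two questions open. Is $\HB_S^h$ always rational? Which
representations of nonabelian reductive groups have only smooth invariant
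Hilbert schemes?

\subsection*{Conventions}
The field $\kk$ is algebraically closed, and we assume, as we may, that $A$ is
generated by the degrees of the variables. Projective modules are finitely
generated. We write $M|_v$ for the fibre of a module at a point $v$, and $\one$
for the trivial representation. If the zero ideal has Hilbert function $h$,
then the Hilbert scheme is the base scheme; we exclude this case in
\S\S\ref{s:smooth}--\ref{s:irred}.

\section{Smoothness}\label{s:smooth}

This section proves the local assertions of Theorems~\ref{t:main}
and~\ref{t:reductive}. We treat both at once. Either the base is $\ZZ$ and
$G=\Spec\ZZ[A]$ acts through the grading, or the base is a field $\kk$ of
characteristic zero and $G$ is reductive. In the first case, equivariant means
graded and the irreducible representations $\sigma$ are the elements of $A$.
We write $\Hilb^h$ and $\HB^h$ in both cases.

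Let $K$ be a Noetherian algebra over the base. An equivariant $K[\bm x]$-module
decomposes as $M=\bigoplus_\sigma M_\sigma\otimes\sigma$, and the functors
$M\mapsto M_\sigma$ are exact and commute with change of $K$. If $M$ is finitely
generated, then each $M_\sigma$ is finite over the finitely generated
$K$-algebra $K[\bm x]^G$. Hence, for connected $\Spec K$, a stable ideal $I$ is
admissible exactly when $K[\bm x]/I$ is flat and $(K[\bm x]/I)^G$ is finite over
$K$. Since an algebra vanishes exactly when its invariants do, we also have:
\begin{equation}\label{eq:closed}
\parbox{0.82\textwidth}{if $J$ is stable and $(K[\bm x]/J)^G$ is finite over
$K$, then the zero set of $J$ has closed image in $\Spec K$.}
\end{equation}

Let $R$ be a quotient of $K[\bm x]$ by a stable ideal. Given equivariant
projective $R$-modules $P$ and $Q$ of ranks $m$ and $m+1$, set
$D:=\Hom_R(\bigwedge^mP,\bigwedge^{m+1}Q)$. A \define{pair} is an element
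\[
e=(\phi,f)\in\Hom_R^G(P,Q)\oplus\Hom_R^G(D,R).
\]
It defines a complex
\[
C(e)\colon\quad 0\to P\xrightarrow{\ \phi\ }Q\xrightarrow{\ \psi\ }R,
\qquad \psi(u):=f\bigl(u\wedge\textstyle\bigwedge^m\phi\bigr).
\]
The image of $\psi$ is the stable ideal $I(e):=f(D)\cdot I_m(\phi)$, where
$I_m(\phi)$ is the ideal of maximal minors. Away from the zero set of $I(e)$,
the complex is exact.

Conversely, the Hilbert--Burch theorem \cite[Theorem~20.15]{Eis} says that
every exact sequence $0\to P\to Q\to R$ has this form for a unique $f$, and that
$I_m(\phi)$ is locally the unit ideal or of grade two. Uniqueness allows us to
glue the local statement, and shows that $f$ is equivariant when the sequence
is.

We also use the following flatness criterion \cite[Tag~00MI]{Sta}. Consider a
flat local homomorphism of Noetherian local rings and a complex
$0\to F_2\to F_1\to F_0$ of finite free modules over its target. If the complex
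is exact on the closed fibre, then it is exact and its cokernel is flat over
the source.

\begin{lemma}\label{l:open}
The set $\HB^h$ is open in $\Hilb^h$. Every $K$-point of this open subscheme
equals $I(e)$ for a pair $e$ over $K[\bm x]$ such that $C(e)$ is exact.
\end{lemma}

\begin{proof}
Given a $K$-point $I$ of $\Hilb^h$, choose an equivariant surjection
$Q:=K[\bm x]\otimes W\to I$, and let $P$ be its kernel. Both $I$ and $P$ are
flat over $K$, and their formation commutes with base change. The fibre of $I$
over $\mathfrak p\in\Spec K$ has projective dimension at most one if and only if
the fibre of $P$ is projective. By flatness, this means that $P$ is locally
free at every point over $\mathfrak p$.

The locus where $P$ is not locally free is the support of the equivariant
module $\coker(P^*\otimes P\to\End P)$, and it lies in the zero set of $I$. Its
image in $\Spec K$ is closed by \eqref{eq:closed}. When this image is empty, the
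Hilbert--Burch theorem applies to $0\to P\to Q\to K[\bm x]$.
\end{proof}

For a point $I=I(\phi,f)$ over a field, the numbers $\beta_{0,\sigma}$ and
$\beta_{1,\sigma}$ are the multiplicities of $\sigma$ in $I|_0=\coker(\phi|_0)$
and in $\ker(\phi|_0)$. If $V^*$ is the span of the variables, then the Koszul
complex gives
\begin{equation}\label{eq:kappa}
\beta_{0,\sigma}-\beta_{1,\sigma}
=\dim\one_\sigma-\sum_i(-1)^i\dim\bigl(\textstyle\bigwedge^iV^*\otimes
K[\bm x]/I\bigr)_\sigma=:\kappa(\sigma),
\end{equation}
which depends only on $h$. A Betti stratum is therefore specified by
$b:=\beta_0$. We give it the locally closed scheme structure $\HB^{h,b}$, defined
by Fitting ideals, whose $K$-points are the ideals with $(I|_0)_\sigma$ locally
free of rank $b(\sigma)$ for all $\sigma$. Only finitely many strata are
nonempty.

\begin{theorem}\label{t:smooth}
The schemes $\HB^h$ and $\HB^{h,b}$ are smooth over the base. In each geometric
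fibre, $\HB^{h,b}$ has codimension $\sum_\sigma\beta_{0,\sigma}\beta_{1,\sigma}$
at each of its points.
\end{theorem}

\begin{proof}
Let $K'\to K=K'/\mathfrak a$ be a surjection of Artinian local rings, and write
a $K$-point as $I(e)$ with $C(e)$ exact. Each of $P$ and $Q$ is the image of an
equivariant idempotent on a module $K[\bm x]\otimes W$. Idempotents lift modulo
nilpotent ideals, so $P$ and $Q$ lift to equivariant projective modules $P'$
and $Q'$. Since taking invariants is exact, $e$ lifts to a pair
$e'=(\phi',f')$. By the flatness criterion, $C(e')$ is exact and
$K'[\bm x]/I(e')$ is flat. Thus $I(e')$ is a $K'$-point lifting $I(e)$, and
$\HB^h$ is smooth.

If $I(e)$ lies in $\HB^{h,b}$, then $\phi|_0$ has free cokernel, so it is the
equivariant direct sum of an isomorphism and a zero map. Lift it to a map
$\alpha$ of the same kind. The difference $\phi'|_0-\alpha$ lies in
$\mathfrak a\Hom^G(P'|_0,Q'|_0)$, which is the image of
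$\mathfrak a\Hom^G(P',Q')$. We may therefore choose $\phi'$ with
$\phi'|_0=\alpha$. Hence $\HB^{h,b}$ is smooth.

Finally, take $K=\kk$ and $K'=\kk[\epsilon]/\langle\epsilon^2\rangle$. The rule
$e_1=(\phi_1,f_1)\mapsto I(e+\epsilon e_1)$ is a linear map from pairs to the
tangent space of $\HB^h$. It is surjective, because the resolution $C(e)$ lifts
to any flat deformation and the Hilbert--Burch theorem applies to the lift. The
image of $e_1$ is tangent to the stratum exactly when $\phi_1|_0$ induces the
zero map $\ker(\phi|_0)\to\coker(\phi|_0)$. Every equivariant map between these
representations is induced by some $\phi_1$, so the codimension is
$\sum_\sigma\beta_{0,\sigma}\beta_{1,\sigma}$.
\end{proof}

\section{Splitting Ideals}\label{s:split}

In this section, we describe a dense set of ideals in each Betti stratum. Here
and in \S\ref{s:irred}, we work over $\kk$, set $S=\kk[\bm x]$ and
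$V=\Spec S$, and consider only closed points. Let $\pi\colon V\to X:=\Spec S^G$
be the quotient, let $o:=\pi(0)$, and let $\nn_q\subset S^G$ be the maximal
ideal of $q\in X$. The variety $X$ is normal. Scaling on $V$ induces an action
of $\Gm$ on $X$ whose only finite orbit is $o$.

We recall some standard invariant theory. A closed $G(\kk)$-stable subset of
$V$ is the zero set of a stable ideal and has closed image in $X$. This remains
true after taking the product with an affine variety. Each fibre of $\pi$
contains a unique closed orbit $Gv\cong G/G_v$, so every nonempty closed stable
subset of the fibre contains $v$. The representations of $G_v$ are semisimple,
and $M\mapsto M|_v$ identifies the equivariant coherent sheaves on $Gv$ with
the finite-dimensional ones.

Orbits and stabilizers are understood as schemes, and in the graded case these
facts hold in every characteristic. There, $Gv$ is cut out by the unique maximal
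homogeneous ideal containing $\nn_{\pi(v)}$. Its coordinate ring is the group
algebra of the subgroup $A_v$ generated by the degrees of the variables not
vanishing at $v$. A representation of $G_v$ is a vector space graded by
$A/A_v$.

Fix $h$, and set $r:=h(\one)+1$ and $R_q:=S/\nn_q^rS$. The \define{support} of
a point $I$ of $\Hilb^h$ is the finite set $\Spec(S/I)^G\subseteq X$. The
\define{part} of $I$ at $q$ is $I_q:=I+\nn_q^rS$. Since $\dim(S/I)^G=r-1$, we
have
\[
\nn_q^{r-1}\subseteq I_q\qquad\text{and}\qquad S/I=\prod_qS/I_q.
\]
The ideal $I_q$ agrees with $I$ near $\pi^{-1}(q)$ and is the unit ideal
elsewhere. In particular, it has projective dimension at most one if $I$ does.

\begin{lemma}\label{l:proj}
Let $Gv$ be the closed orbit over $q$. Every finite-dimensional representation
$U$ of $G_v$ is the fibre at $v$ of an equivariant projective $R_q$-module
$P(U)$. Every isomorphism between the fibres of two such modules lifts to an
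equivariant isomorphism.
\end{lemma}

\begin{proof}
For equivariant projective $R_q$-modules $P$ and $Q$, the space $\Hom^G(P,Q)$
is finite-dimensional. Restricting to $Gv$ and taking invariants shows that it
surjects onto $\Hom^{G_v}(P|_v,Q|_v)$. An equivariant map that is invertible at
$v$ is invertible everywhere, because the locus where it is not is closed and
stable. This proves the second assertion.

For the first, realize $U$ as a summand of the restriction of a representation
$W$ of $G$. The corresponding idempotent lifts along the surjection of
finite-dimensional algebras $\End^G(R_q\otimes W)\to\End^{G_v}(W)$.
\end{proof}

A \define{type} is a triple $\tau=(v,U_1,U_0)$, where $v$ has closed orbit and
$U_1,U_0$ are representations of $G_v$ with $\dim U_0=\dim U_1+1$. Let $E_\tau$
be the finite-dimensional space of pairs $(\phi,f)$ over $R_{\pi(v)}$ with
$\phi\colon P(U_1)\to P(U_0)$ and $\phi|_v=0$. For $e\in E_\tau$, let
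$J_\tau(e)$ be the preimage of $I(e)$ in $S$. By generic flatness, the largest
open set $E_\tau^\circ$ over which the quotients $S/J_\tau(e)$ form a flat
family is dense. This family is admissible, and we denote its Hilbert function
by $h_\tau$. A type is \define{simple} if it has the form
$(v,\rho,\rho\oplus\one)$ with $v\ne0$ and $\rho$ irreducible and nontrivial.

One further family is needed. Let $X^\circ\subseteq X\setminus\{o\}$ be the set
of points over which $\pi$ is flat. It is open, because the nonflat locus in
$V$ is closed and stable. The ideals $\nn_qS$ with $q\in X^\circ$ form an
admissible family, whose Hilbert function $\delta$ satisfies $\delta(\one)=1$.

\begin{example}
Grade $\kk[t,x,y]$ by $\deg t=0$ and $\deg x=\deg y=1$, so that $X=\AA^1$. Take
$v=(c,0,0)$ with $c\neq0$, and let $\rho$ have degree $d>0$. For the resulting
simple type, the general ideal $J_\tau(e)$ is $\langle t-c,g\rangle$, where $g$
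is a binary form of degree $d$. The ideals $\nn_qS$ are $\langle t-c\rangle$.
\hfill$\diamond$
\end{example}

The next two lemmas let us compare ideals whose resolutions have different
sizes.

\begin{lemma}\label{l:elim}
Let $\tau=(v,U_1,U_0)$ be a type, and let $P,Q$ be equivariant projective
$R_{\pi(v)}$-modules with $P|_v=U_1\oplus U$ and $Q|_v\cong U_0\oplus U$. In the
space of pairs $e=(\phi,f)$ with $\phi|_v(U_1)=0$, there is a dense open set
with a surjective morphism $e\mapsto e'$ to $E_\tau$, such that $I(e)=I(e')$ and
$\coker(\phi|_v)\cong U_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:proj}, we may write $P=P(U_1)\oplus P(U)$,
$Q=P(U_0)\oplus P(U)$ and
$\phi=\left[\begin{smallmatrix}\phi_{11}&\phi_{12}\\
\phi_{21}&\phi_{22}\end{smallmatrix}\right]$, where $\phi_{11}$ and $\phi_{21}$
vanish at $v$. The common summand $P(U)$ cancels in $D$. On the open set where
$\phi_{22}$ is invertible, put
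$e':=(\phi_{11}-\phi_{12}\phi_{22}^{-1}\phi_{21},f)$. Row and column operations
give the assertions about $I(e)$ and the cokernel. Block diagonal maps give
surjectivity.
\end{proof}

\begin{lemma}\label{l:fibres}
Let $0\to P\to Q\to I\to0$ be an equivariant projective resolution of a point of
$\HB^h$. If $v\ne0$ has closed orbit, then $Q|_v\cong P|_v\oplus\one$.
\end{lemma}

\begin{proof}
The group $G_v$ fixes the line $\kk v$ pointwise, so the fibres of $P$ and $Q$
are constant along this line as representations. Since $\pi(v)\ne o$, the line
has infinite image in $X$. A general point of it therefore lies outside the
zero set of $I$, and there the fibres form an exact sequence ending in $\one$.
\end{proof}

A perturbation of a pair need not define an admissible ideal. The following
lemma discards the components that come in from infinity.

\begin{lemma}\label{l:perturb}
Let $I=I(e_0)$ be a point of $\HB^h$ with $C(e_0)$ exact. Let $E$ be a
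finite-dimensional vector space of pairs containing $e_0$, and let
$\Gamma\subseteq X$ be finite. There are a connected \'etale neighbourhood
$(B,y_0)\to(E,e_0)$, written $y\mapsto e_y$, and a morphism $B\to\HB^h$, written
$y\mapsto I^y$, such that $I^{y_0}=I$ and, for every $y\in B$, the complex
$C(e_y)$ resolves $S/I^y$ near $\pi^{-1}(\Gamma)$.
\end{lemma}

\begin{proof}
Let $C$ be the universal complex on $V\times E$, with cokernel $\mathcal O_Z$.
The quotient $Z/\!/G$ is a closed subscheme of $X\times E$ with finite fibre
over $e_0$. By \cite[18.12.3]{EGA}, a separated morphism of finite type with a
finite fibre splits, over an \'etale neighbourhood, as the disjoint union of a
finite morphism and a piece missing that fibre. Thus, over a connected affine
\'etale neighbourhood $B$, we have $Z_B=Z'\sqcup Z''$, where both pieces are
stable, $Z'/\!/G$ is finite over $B$, and $Z''$ has no point over $y_0$.

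Consider the points of $Z'$ at which $C_B$ is not exact or $Z'$ is not flat over
$B$. They form a closed stable set, which misses the fibre over $y_0$ by the
flatness criterion. By \eqref{eq:closed}, it becomes empty after shrinking $B$.
Then $Z'$ is an admissible family, and each of its fibres is resolved by
$C(e_y)$ away from $Z''$. This gives the morphism $B\to\HB^h$.

Finally, $Z''/\!/G$ is closed in $X\times B$ and misses $\Gamma\times\{y_0\}$.
After shrinking $B$ again, it misses $\Gamma\times B$.
\end{proof}

We now reach the main result of this section. By \eqref{eq:kappa}, the type
$\tau_0:=(0,\Tor_1(I,\kk),I|_0)$ is the same for all $I\in\HB^{h,b}$.

\begin{proposition}\label{p:dense}
Let $O\subseteq\HB^{h,b}$ and $O'\subseteq E_{\tau_0}^\circ$ be nonempty open
sets. There is an ideal $I'\in O$ such that $I'_o=J_{\tau_0}(e)$ for some
$e\in O'$, and each $q\ne o$ in the support of $I'$ satisfies one of the
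following:
\begin{enumerate}
\item[(a)] $I'_q=J_\tau(e')$ for a simple type $\tau=(v,\rho,\rho\oplus\one)$ with
$\pi(v)=q$ and some $e'\in E_\tau^\circ$, and $I'_q|_v\cong\rho\oplus\one$;
\item[(b)] $q\in X^\circ$ and $I'_q=\nn_qS$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $I\in O$ whose support has as many points different from $o$ as
possible; this number is at most $h(\one)$. Let $\Gamma$ be the union of $\{o\}$
and the support of $I$. Write $I=I(e_0)$, with $e_0=(\phi_0,f_0)$ and $C(e_0)$
exact. For each $q\in\Gamma$, choose a point $v$ in the closed orbit over $q$,
and impose one linear condition on pairs $(\phi,f)$:
\begin{enumerate}
\item[(C0)] if $q=o$, then $\phi|_0$ vanishes on $\ker(\phi_0|_0)$;
\item[(C1)] if $q\ne o$ and $\phi_0|_v$ is not injective, then $\phi|_v$ vanishes
on a chosen irreducible subrepresentation $\rho$ of $\ker(\phi_0|_v)$;
\item[(C2)] if $q\ne o$ and $\phi_0|_v$ is injective, then $f|_v=0$.
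\end{enumerate}
The pair $e_0$ satisfies all of these. Each of (C1) and (C2) forces $I(\phi,f)$
to vanish at $v$. By the Chinese remainder theorem, there is a
finite-dimensional space $E\ni e_0$ of pairs satisfying all the conditions
which, for each $q\in\Gamma$, surjects onto the space of pairs over $R_q$
satisfying the condition at $q$.

Apply Lemma~\ref{l:perturb}. For pairs in $E$ near $e_0$, condition (C0) gives
$\ker(\phi|_0)=\ker(\phi_0|_0)$. After shrinking $B$, every $I^y$ therefore lies
in $\HB^{h,b}$, and then in $O$. The support of $I^y$ contains
$\Gamma\setminus\{o\}$, so it is contained in $\Gamma$ by the choice of $I$. Its
parts are the ideals $I(e_y)+\nn_q^rS$ for $q\in\Gamma$.

Let $I':=I^y$ for a general $y\in B$. Since $B\to E$ is dominant,
Lemmas~\ref{l:elim} and~\ref{l:fibres} give the assertion about $I'_o$, and they
give (a) at each point where (C1) was imposed with $\rho\ne\one$.

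It remains to prove (b) at the other points. If (C1) was imposed with
$\rho=\one$, the same lemmas reduce us to a general pair of type
$(v,\one,\one\oplus\one)$. Its entries are invariants and its component $f$ is a
unit. Hence
\[
I'_q=\langle g_1,\dotsc,g_s\rangle+\nn_q^rS,
\]
where $s=2$ and the $g_i\in\nn_q$ are general modulo $\nn_q^r$. If (C2) was
imposed, then $I_m(\phi)R_q=R_q$, and $D\otimes R_q\cong R_q$ by
Lemmas~\ref{l:proj} and~\ref{l:fibres}. The same formula then holds with $s=1$.

In both cases, taking invariants in $\nn_q^{r-1}\subseteq I'_q$ and applying
Nakayama's Lemma shows that the $g_i$ generate an $\nn_q$-primary ideal in
$\mathcal O_{X,q}$. Thus $\dim X\le s\le2$. The singular locus of the normal
variety $X$ is then finite and stable under scaling, so $X$ is smooth at $q$.
General $g_i$ therefore generate $\nn_q$ locally, and $I'_q=\nn_qS$.

If $\dim X=1$, then $\pi$ is flat because $S$ is torsion-free over $S^G$. If
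$\dim X=2$, then $s=2$, and near $\pi^{-1}(q)$ the ideal $\nn_qS$ is the ideal of
maximal minors in the exact complex $C(e_y)$. It has grade two, so regular
parameters at $q$ pull back to a regular sequence along the fibre. In either
case, $q\in X^\circ$.
\end{proof}

\section{Irreducibility}\label{s:irred}

This section completes the proofs of Theorems~\ref{t:main}
and~\ref{t:reductive}. The remaining task is to show that the numbers of parts
in Proposition~\ref{p:dense} do not depend on the open set $O$. We detect each
simple type by a linear function of the Hilbert function.

\begin{lemma}\label{l:detect}
Let $\tau=(v,\rho,\rho\oplus\one)$ be a simple type. There is a linear function
$\lambda_\tau(h')=\sum_\sigma c_\sigma h'(\sigma)$, with finitely many nonzero
$c_\sigma\in\ZZ$, having the following property. Let $J$ be an admissible ideal
of projective dimension at most one, with Hilbert function $h_J$ and support
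avoiding $o$. Then $\lambda_\tau(h_J)\ne0$ if and only if $\rho$ occurs in
$J|_{cv}$ for some $c\in\kk^*$.
\end{lemma}

\begin{proof}
Consider the map $\mu\colon\Gm\times Gv\to V$ given by $\mu(c,w)=cw$. Pull back
to $\Gm\times Gv$ the equivariant bundle on $Gv$ with fibre $\rho^*$, and let
$M'$ be its module of sections. Through $\mu$, this is a
$(G\times\Gm)$-equivariant $S$-module.

Let $t$ be an invariant form of ordinary degree $d>0$, so that
$\mu^*t=t(v)c^d$. If $t(v)=0$, then $M'[t^{-1}]=0$. Otherwise,
$\kk[c^{\pm1}]\otimes\kk[Gv]$ is generated over $S[t^{-1}]$ by
$1,c,\dotsc,c^{d-1}$, so $M'[t^{-1}]$ is finitely generated. Finitely many such
forms generate $\nn_o$. Hence there is a finitely generated
$(G\times\Gm)$-stable submodule $M\subseteq M'$ such that $M'/M$ is supported on
$\pi^{-1}(o)$.

The minimal free resolution of $M$ for the ordinary grading is finite, with
terms $S\otimes W_i$ for representations $W_i$ of $G$. Define $\lambda_\tau$ by
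\[
\lambda_\tau(h_J):=\sum_i(-1)^i\dim(W_i\otimes S/J)^G
=\sum_i(-1)^i\dim\Tor_i^S(M,S/J)^G.
\]
The middle expression is a finite linear combination of values of $h_J$, with
coefficients independent of $J$.

Since the support of $J$ avoids $o$, replacing $M$ by $M'$ does not change these
Tor groups. We compute them from an equivariant resolution
$0\to P\to Q\to S$ of $S/J$. An invariant section of an equivariant bundle on
$\Gm\times G/G_v$ is the same as a $G_v$-invariant section on $\Gm\times\{v\}$.
Thus, for every equivariant projective module $F$,
\[
(F\otimes_SM')^G=\Hom^{G_v}\bigl(\rho,F\otimes_S\kk[c^{\pm1}]\bigr),
\]
where $S\to\kk[c^{\pm1}]$ is restriction to the punctured line through $v$. This
is a free $\kk[c^{\pm1}]$-module, and it vanishes for $F=S$ because
$\rho\ne\one$.

The invariant Tor groups are therefore the kernel and cokernel of a single map
of free $\kk[c^{\pm1}]$-modules. They are finite-dimensional, so the kernel is
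zero. We conclude that
\[
\lambda_\tau(h_J)=-\dim\Hom^{G_v}\bigl(\rho,J\otimes_S\kk[c^{\pm1}]\bigr).
\]
The module on the right is nonzero exactly when one of its fibres is nonzero.
\end{proof}

Call two simple types \define{equivalent} if an element of
$G(\kk)\times\kk^*$ carries one to the other, up to isomorphism of
representations. Equivalent types have families $J_\tau$ that differ by
scaling, so they have the same Hilbert function.

\begin{theorem}\label{t:irred}
Over $\kk$, every nonempty Betti stratum $\HB^{h,b}$ is irreducible and
unirational.
\end{theorem}

\begin{proof}
Consider all the ideals supplied by Proposition~\ref{p:dense}, as $O$ and $O'$
vary. Choose one representative from each equivalence class of simple types
occurring among their parts. If one such ideal has $n_\tau$ parts of type
equivalent to $\tau$, and $n$ parts as in case (b), then
\begin{equation}\label{eq:sum}
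h-h_{\tau_0}=\sum_\tau n_\tau h_\tau+n\delta.
\end{equation}

A part of type $\tau'=(v',\rho',\rho'\oplus\one)$ has fibre $\rho'\oplus\one$ at
$v'$, and fibre $\one$ along every closed orbit other than $Gv'$. By
Lemma~\ref{l:detect}, we have $\lambda_\tau(h_{\tau'})\ne0$ exactly when $\tau$
and $\tau'$ are equivalent. A part $\nn_qS$ is generated by invariants, so
stabilizers act trivially on its fibres. Thus $\lambda_\tau(\delta)=0$ if case
(b) ever occurs. Applying $\lambda_\tau$ to \eqref{eq:sum} determines $n_\tau$,
and evaluating at $\one$ then determines $n$. These numbers are therefore the
same for all of the ideals under consideration.

Let $\Omega$ be the open subset of
\[
E_{\tau_0}^\circ\times\prod_\tau(\Gm\times E_\tau^\circ)^{n_\tau}
\times\pi^{-1}(X^\circ)^n
\]
on which the associated points of $X$ are distinct. Here a point of
$\Gm\times E_\tau^\circ$ gives a rescaled ideal $J_\tau(e)$, and
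$w\in\pi^{-1}(X^\circ)$ gives $\nn_{\pi(w)}S$. Intersecting these comaximal
ideals defines a morphism $\Psi\colon\Omega\to\Hilb^h$. The variety $\Omega$ is
open in an affine space, and its image meets every nonempty open subset of
$\HB^{h,b}$.

It remains to see that $\Psi^{-1}(\HB^{h,b})$ is open. The function $\beta_0$ on
$\Omega$ depends only on the factor $E_{\tau_0}^\circ$. Since $O'$ was
arbitrary in Proposition~\ref{p:dense}, it equals $b$ on a dense set. By upper
semicontinuity, $\beta_0\ge b$ everywhere and equality is an open condition.
Together with Lemma~\ref{l:open}, this shows that $\Psi^{-1}(\HB^{h,b})$ is
open. It is an irreducible rational variety dominating $\HB^{h,b}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:reductive}]
Lemma~\ref{l:open} and Theorem~\ref{t:smooth} give openness, smoothness and the
codimension formula. Theorem~\ref{t:irred} treats the strata in each geometric
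fibre. By \eqref{eq:kappa}, the only stratum that can have codimension zero is
the one with $b=\max(\kappa,0)$. This stratum is therefore dense, so every
nonempty geometric fibre of $\HB^h$ is irreducible and unirational. Finally, a
nonempty smooth $\ZZ$-scheme has dense generic fibre. Hence $\HB_S^h$ and its
strata are irreducible when nonempty.
\end{proof}

\begin{corollary}\label{c:whole}
If every monomial ideal in $\kk[\bm x]$ with Hilbert function
$h\colon A\to\NN$ has projective dimension at most one, then $\Hilb^h$ over
$\kk$ is smooth, and it is irreducible if nonempty.
\end{corollary}

\begin{proof}
The complement of $\HB^h$ is closed and stable under rescaling the variables.
If it contained an ideal, it would contain a monomial initial ideal.
\end{proof}

\begin{example}
Grade the entries of a generic $n\times(n+1)$ matrix $(x_{ij})$ by their rows,
so $A=\ZZ^n$, and let $h$ be the Hilbert function of its ideal of maximal
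minors. By \cite[Corollary~2.6 and Proposition~4.2]{CDG}, every ideal with this
Hilbert function has generic initial ideal
$\langle x_{1j_1}\dotsm x_{nj_n}: j_1+\dotsb+j_n\le n+1\rangle$. This ideal has
codimension two. It is generated by the maximal minors of the diagonal matrix
with entries $x_{i1}$, extended by the column $(x_{i2})$, so it has projective
dimension one. By openness, $\HB^h=\Hilb^h$. We obtain a smooth irreducible
Cartwright--Sturmfels Hilbert scheme for every $n$; compare \cite{RS}, which
treats all such schemes for gradings of rank two. \hfill$\diamond$
\end{example}

\section{Classifying Gradings}\label{s:class}

This last section proves Theorem~\ref{t:class}. We start with the gradings in
three or more variables that behave well.

\begin{proposition}\label{p:affine}
If $L=\ZZ w$ for a nonzero $w\in\NN^N$ with at most one zero entry, then every
nonempty $\Hilb_S^h$ is an affine space over $\ZZ$.
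\end{proposition}

\begin{proof}
Set $t:=\bm x^w$. Each nonzero $S_a$ is free of rank one over $\ZZ[t]$, so the
only monomial ideal with Hilbert function $h$ is $M:=\bigoplus_at^{h(a)}S_a$. It
is an ideal, being the initial ideal of any point of $\Hilb_S^h$.

An ideal of $K[t]$ whose quotient is locally free of rank $d$ has a unique monic
generator of degree $d$. A $K$-point $I$ therefore satisfies
$I_a=\gamma_a(K\otimes M_a)$ for unique polynomials
$\gamma_a\in1+t^{-1}K[t^{-1}]$ of degree at most $h(a)$ in $t^{-1}$. For
$a'=a+\deg x_i$, write $x_iM_a=t^eM_{a'}$. The condition $x_iI_a\subseteq I_{a'}$
says exactly that the power series $\gamma_a/\gamma_{a'}$ is a polynomial of
degree at most $e$ in $t^{-1}$.

Suppose that $x_i$ divides $t$. Factor multiplication by $t$ into
multiplications by variables, starting with $x_i$. The corresponding exponents
$e$ sum to one, and the corresponding ratios have product one. All but one of
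the ratios equal $1$, and so the last does too. Hence $\gamma_a=\gamma_{a'}$. If
every variable divides $t$, all the $\gamma_a$ coincide and $\Hilb_S^h$ is an
affine space.

Otherwise, let $z$ be the variable not dividing $t$, and write
$M=\bigoplus_jM^{(j)}z^j$ for nonzero ideals
$M^{(0)}\subseteq M^{(1)}\subseteq\dotsb$ in the other variables. Now $\gamma_a$
depends only on the exponent $j$ of $z$; call it $\gamma_j$. Let $p_j$ and $e_j$
be maximal such that $M^{(j)}\subseteq\langle t^{p_j}\rangle$ and
$M^{(j)}\subseteq t^{e_j}M^{(j+1)}$. The remaining conditions say that $\gamma_j$
and $\gamma_j/\gamma_{j+1}$ are polynomials of degrees at most $p_j$ and $e_j$.

Choose $s$ with $M^{(j)}=M^{(s)}$ for all $j\ge s$. Then $e_j=0$ and $p_j=p_s$
for $j\ge s$. Since $p_j\ge e_j+p_{j+1}$, the conditions on $\gamma_j$ for $j<s$
follow from the others. Thus the nonconstant coefficients of
$\gamma_0/\gamma_1,\dotsc,\gamma_{s-1}/\gamma_s,\gamma_s$ are free parameters,
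and $\Hilb_S^h\cong\AA^{e_0+\dotsb+e_{s-1}+p_s}$.
\end{proof}

From here on, $S=\kk[\bm x]$. Call a grading \define{branched} if one of its
multigraded Hilbert schemes has a reducible connected component. Such a scheme
is neither smooth nor irreducible.

\begin{lemma}\label{l:retract}
If a retract of an open subscheme of $\Hilb_S^h$ has a reducible connected
component, then so does $\Hilb_S^h$. In particular, the grading of $S$ is
branched if its restriction to a subring $S'$ generated by some of the variables
is branched.
\end{lemma}

\begin{proof}
Having only irreducible connected components passes to open subschemes. It also
passes to retracts, since each connected component of a retract is the image of
a connected component.

The map $S'\to S/I$ is surjective exactly when it is surjective in the degrees
of the omitted variables, which is an open condition. On this open subscheme,
$I\mapsto I\cap S'$ is a retraction onto $\Hilb_{S'}^h$. A section is given by
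adjoining the omitted variables to an ideal.
\end{proof}

A \define{circuit} is a nonzero vector of $L$ with minimal support that
generates the group of all vectors of $L$ supported there. It is
\define{mixed} if it has entries of both signs. The next four lemmas give
sufficient conditions for branching. The letters $X,Y,Z$ now denote monomials.

\begin{lemma}\label{l:A}
If $L$ has a mixed circuit $w$ with at least three nonzero entries, then the
grading is branched.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:retract}, we may assume that $w$ has full support, so $L=\ZZ w$
and every $S_a$ is finite-dimensional. After changing the sign of $w$ if
necessary, write $\bm x^w=XZ/Y$ for pairwise coprime nonconstant monomials
$X,Y,Z$. Their degrees generate a subgroup $A'\cong\ZZ^2$, in which
$\deg X=(1,0)$, $\deg Y=(1,1)$ and $\deg Z=(0,1)$. We have
$\bigoplus_{a\in A'}S_a=\kk[X,Y,Z]=:S'$, and $S$ is free over $S'$ with a
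monomial basis. Extension and contraction of ideals make every multigraded
Hilbert scheme of $S'$ a retract of one of $S$.

Now take \cite[Example~1.4]{HS}, namely the Hilbert function of
$\langle X^3,XY,Y^3,Y^2Z,Z^2\rangle\subset S'$. Every ideal with this Hilbert
function contains $Z^2$, and its only components that vary are
\[
I_{(2,1)}=\kk(a_0X^2Z-a_1XY),\qquad
I_{(2,2)}=\kk X^2Z^2+\kk(b_0XYZ-b_1Y^2).
\]
The condition $ZI_{(2,1)}\subseteq I_{(2,2)}$ reads $a_1b_1=0$. It defines two
intersecting lines in $\PP^1\times\PP^1$.
\end{proof}

\begin{lemma}\label{l:B}
Suppose that three variables $x,y,z$ have degrees of infinite order, and that
positive powers $X$ of $x$ and $Y$ of $y$ have the same degree $d$. Then the
grading is branched.
\end{lemma}

\begin{proof}
We may assume that $S=\kk[x,y,z]$. Choose a positive power $Z$ of $z$ with
$\deg Z\ne id$ for $|i|\le4$. In $R:=\kk[X,Y]$, set
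$F':=\langle X^2,XY,Y^4\rangle$, and let $F\subset F'$ run through the two
families
\[
\langle XY^2,\;a_0X^3+a_1X^2Y,\;X^4,\;X^3Y,\;Y^5\rangle,\qquad
\langle X^2Y,\;XY^2,\;a_0X^4+a_1Y^4,\;X^5,\;Y^5\rangle
\]
over $\PP^1$. Both have Hilbert function $(1,2,3,2,1)$, and both contain
$\langle X^4,X^2Y,XY^2,Y^5\rangle$. The ideals $I:=FS+ZF'S+Z^2S$ therefore form a
connected subset of one scheme $\Hilb_S^h$.

Set $M:=F'/F$ and $\alpha:=4d+\deg Z\ne0$. Since $S$ is free over $R[Z]$,
reducing modulo $Z$ gives
\[
\Tor_i^S(I,\kk)=\Tor_i^R\bigl(F\oplus ZM\oplus Z^2(R/F'),\kk\bigr).
\]
The Tor groups of $F$, $M$ and $R/F'$ lie in degrees $0,\dotsc,6$ in $X,Y$. By
the choice of $Z$, only the middle summand contributes in degree $\alpha$. Its
contribution is the homology of the Koszul complex $M_2\to M_3^{\oplus2}\to M_4$,
whose terms have dimensions $2,2,1$.

For $F=\langle X^3,XY^2,Y^5\rangle$, the module $M$ has basis
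$X^2,XY,X^2Y,Y^4$. The first map is injective, so $\beta_{2,\alpha}=0$. For
$F=\langle X^5,X^2Y,XY^2,Y^4\rangle$, it has basis $X^2,XY,X^3,X^4$. The second
map is surjective, so $\beta_{0,\alpha}=0$.

On all of $\Hilb_S^h$, the numbers
$\beta_{i,\alpha}=\dim\Tor_{i+1}^S(S/I,\kk)_\alpha$ are computed by a Koszul
complex of vector bundles. They are upper semicontinuous, and
$\beta_{0,\alpha}-\beta_{1,\alpha}+\beta_{2,\alpha}$ has the constant value $1$.
Hence $\beta_{0,\alpha}=0$ and $\beta_{2,\alpha}=0$ define disjoint open sets.
Both meet our connected subset.
\end{proof}

\begin{lemma}\label{l:C}
Let $w\in\NN^N$ be a circuit, and let $A'$ be generated by the degrees of the
variables in its support. If two variables $x,y$ have degrees outside $A'$, then
the grading is branched.
\end{lemma}

\begin{proof}
Let $R$ be generated by the variables in the support of $w$, and set
$t:=\bm x^w$. We may assume that $S=R[x,y]$. Each nonzero $R_a$ is free of rank
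one over $R_0=\kk[t]$. Hence
\[
J_c:=\langle x,y\rangle^2+\langle t(t-c),\,tx,\,(t-c)y\rangle,\qquad
J'_c:=\langle x,y\rangle^2+\langle t(t-c),\,tx,\,ty\rangle
\]
are admissible families over $\AA^1$, with $J_0=J'_0$. In both, the quotient has
degree-zero component $\kk[t]/\langle t(t-c)\rangle$.

On the open set where $(S/I)_0\cong\kk\times\kk$, the algebra $S/I$ is a product
of two graded algebras. The unordered pair of their Hilbert functions is locally
constant, because the factors form admissible families over an \'etale double
cover. For $J'_1$, one of the two functions is supported in $A'$. For $J_1$,
neither is. These ideals lie in disjoint open subsets of one connected
component.
\end{proof}

\begin{example}\label{e:lci}
Grade $\kk[t,x,y]$ by $\deg t=0$ and $\deg x=\deg y=1$. The local complete
intersections
\[
\langle t,x,y\rangle\cap\langle t-1,x^2,y^2\rangle\qquad\text{and}\qquad
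\langle t,x,y^2\rangle\cap\langle t-1,x,y^3\rangle
\]
both have Hilbert function $(2,2,1)$. Their parts have lengths $\{1,4\}$ and
$\{2,3\}$. By the preceding argument, no irreducible component contains both.
\hfill$\diamond$
\end{example}

\begin{lemma}\label{l:D}
If $N\ge3$ and two variables have degrees of finite order, then the grading is
branched.
\end{lemma}

\begin{proof}
We may assume that $S=\kk[x,y,z]$, with $\deg x$ and $\deg y$ of finite order.
Invert the variables whose degrees have finite order, and call the resulting
ring $T$. It has a unit in each degree in the torsion subgroup $A'$ of $A$. If
$A=A'$, set $T':=T_0\cong\kk[s^{\pm1},t^{\pm1},u^{\pm1}]$. Otherwise
$A=A'\oplus\ZZ\deg z$, and we set
$T':=\bigoplus_jT_{j\deg z}\cong\kk[s^{\pm1},t^{\pm1},u]$. In both cases,
extension and contraction identify the admissible families of ideals of $T'$
and of $T$.

The inverse of a unit in a finite algebra is a polynomial in that unit, so $S$
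surjects onto every admissible quotient of $T$. The same holds for
$S':=\kk[s,t,u]$ and $T'$. Thus an open subscheme of each $\Hilb_{S'}^{h}$ is
also open in a multigraded Hilbert scheme of $S$. Here $\deg s=\deg t=0$ and
$\deg u\in\{0,1\}$. After translating the variables of degree zero, this open
subscheme $O$ contains all ideals supported at the origin.

Let $\mm:=\langle s,t,u\rangle$. Consider the homogeneous ideals
$\mm^{n+1}\subseteq I\subseteq\mm^n$ for which $I/\mm^{n+1}$ has, in each degree,
half the dimension of $\mm^n/\mm^{n+1}$, rounded down. For the resulting $h$,
they form a product of Grassmannians in $O$. Its dimension is
\[
\Bigl\lfloor\tfrac14\tbinom{n+2}{2}^2\Bigr\rfloor\ \text{ if }\deg u=0,
\qquad\qquad
\sum_{j=1}^{n+1}\bigl\lfloor j^2/4\bigr\rfloor\ \text{ if }\deg u=1.
\]

Let $O'\subseteq O$ be the open set where $(S'/I)_0$ is reduced. On $O'$, the map
$I\mapsto I_0$ has finite fibres. Indeed, when $\deg u=1$, the ideal $I$ is given
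by a chain of ideals of prescribed colengths containing the radical ideal $I_0$.
So $\dim O'$ is at most $3\binom{n+3}{3}$ and $2\binom{n+2}{2}$ in the two
cases. For large $n$, this is smaller than the dimension displayed above.

The product of Grassmannians contains a monomial ideal, and this ideal is a limit
of points of $O'$ by the distraction of \cite{Har}. Explicitly, choose distinct
$c_0,c_1,\dotsc\in\kk$. In each monomial of the ideal, replace $s^i$ by
$\prod_{j<i}(s-\epsilon c_j)$, and do the same for the other variables of degree
zero. This gives an admissible family over $\kk[\epsilon]$ whose general member
lies in $O'$. The connected component of $O$ containing the Grassmannians thus
has a nonempty open subset of smaller dimension, so it is reducible. Now apply
Lemma~\ref{l:retract}.
\end{proof}

These four situations cover all of the remaining gradings.

\begin{proof}[Proof of Theorem~\ref{t:class}]
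Assume (c). If $N\le2$, then Theorem~\ref{t:main} gives (a) and (b). If $L=0$,
then every $S_a$ has rank at most one, so each multigraded Hilbert scheme over
$\ZZ$ is $\Spec\ZZ$ or empty. Proposition~\ref{p:affine} covers the last case.

Now assume that (c) fails, so $N\ge3$ and $L\ne0$. We show that the grading is
branched. Suppose first that there is a mixed circuit. If it involves at least
three variables, then Lemma~\ref{l:A} applies. Otherwise it involves two
variables $x,y$, whose degrees have infinite order by minimality. Choose a third
variable $z$. If $\deg z$ has infinite order, apply Lemma~\ref{l:B}. If not, apply
Lemma~\ref{l:C} to the circuit supported at $z$.

Suppose next that no circuit is mixed, and let $w_1,\dotsc,w_d$ be the
nonnegative circuits. Every vector of $L$ is a nonnegative rational combination
of circuits whose nonzero entries have the same signs as the corresponding
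entries of that vector \cite[Lemma~4.10]{Stu}. In particular, the $w_j$ span
$L\otimes\QQ$.

Their supports are also pairwise disjoint. Indeed, suppose that two of them,
$w\ne w'$, both involve the index $i$. Applying the same fact to $w'_iw-w_iw'$
gives a circuit supported in its positive part or in its negative part. The
support of this circuit is strictly contained in that of $w$ or of $w'$, which
is impossible.

If $d=1$, then $L=\ZZ w_1$ and $w_1$ has two zero entries, so Lemma~\ref{l:C}
applies. If $d\ge2$ and every $w_j$ involves just one variable, then
Lemma~\ref{l:D} applies. Otherwise, we may assume that $d\ge2$ and that $w_2$
involves two variables $x,y$. Every vector of $L$ then involves both of them or
neither. Hence neither $\deg x$ nor $\deg y$ lies in the group generated by the
degrees of the variables in $w_1$, and Lemma~\ref{l:C} applies to $w_1$. In every
case, both (a) and (b) fail.
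\end{proof}

\end{document}
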